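# A short proof of the weight and hopcount limit theorem for first passage percolation on the complete graph with heavy disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckhoff, Goodman, van der Hofstad and Nardi found the joint limit law of the weight and the number of edges of the optimal path in the complete graph, for edge weights behaving like $E^{s_n}$ with $E$ exponential, $s_n\to\infty$ and $s_n=o(n^{1/3})$. We give a short, self-contained proof of their theorem in its full generality. One martingale and one counting inequality control the two ends of the path. First moments control its middle.

## 1. Introduction

Give the edges of $K_n$ the weights $Y_e=f_n(X_e)$, where the $X_e$ are independent exponential variables of mean $n$ and $f_n:(0,\infty)\to(0,\infty)$ is strictly increasing. Let $W_n$ and $H_n$ be the weight and the number of edges of the almost surely unique lightest path from 1 to 2. Write $f_n^{-1}(y)=\mathrm{Leb}\{x:f_n(x)\le y\}$.

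The hypotheses of [2] are as follows.

* **(C1)** $f_n(x^{1/s_n})/f_n(1)\to x$ for every $x>0$.
* **(C2)** For some $\varepsilon,\delta\in(0,1)$ and all large $n$, we have $\varepsilon s_n\le xf_n'(x)/f_n(x)\le s_n/\varepsilon$ on $[1-\delta,1]$.
* **(C3)** For each $R>1$ there is $\varepsilon>0$ such that, for large $n$, we have $xf_n'(x)/f_n(x)\ge\varepsilon s_n$ at every $x\ge1$ satisfying $x\le R$ or $f_n(x)\le Rf_n(1)\log n$.

Let $\theta(x)$ be the survival probability of a Poisson$(x)$ Galton–Watson process.

**Theorem** ([2, Theorem 1.7]). *Assume (C1)–(C3), $s_n\to\infty$ and $s_n=o(n^{1/3})$. Put $L_n=\log(n/s_n^3)$. There are sequences $\lambda_n,\phi_n$ with $\lambda_nf_n(1)\to e^{-\gamma}$ and $\phi_n/s_n\to1$, where $\gamma$ is Euler's constant, such that*
$$
\left(f_n^{-1}\Big(W_n-\frac{L_n}{\lambda_n}\Big),\ \frac{H_n-\phi_nL_n}{s_n\sqrt{L_n}}\right)\ \xrightarrow{d}\ (M_1\vee M_2,\ Z).
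$$
*Here $M_1,M_2,Z$ are independent, $\mathbb P(M_j\le x)=\theta(x)$, and $Z$ is standard normal.*

### Previous work

Bhamidi and van der Hofstad [3] treated the weights $E^s$ for fixed $s$. To my knowledge, the only proof of the theorem above is the one spread over [1] and [2]. It uses an analysis of invasion percolation, a coupling with two frozen and thinned branching processes, a Cox process of collision edges, and first and second moments of two-vertex characteristics.

Other methods exist for fixed weight distributions. Daly, Schulte and Shneer [4] count paths in sparse random graphs by the method of moments. Kistler, Schertzer and Schmidt [5] and Ma and Maillard [6] condition on neighbourhoods of the endpoints and apply the Chen–Stein method to the connecting paths. Dey and Kim [7] extend [3] to general kernels with a fixed exponent. These results do not cover $s_n\to\infty$, where the branching process is nearly critical.

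### What is new

The contribution is the proof. We grow a ball, called a *seed*, around each endpoint and count the paths between the seeds. Four short arguments replace the machinery listed above.

1. Stopping the growth at a suitable random time lets one martingale identity control the size and radius of a seed (Lemma 3).
2. A bound of the form depth $\lesssim\sqrt{\text{volume}}$, which does not depend on the form of the weights, controls its depth (Lemma 2).
3. An entropy estimate shows that the seeds are close in total variation to branching processes. No thinning is needed (Lemma 4).
4. The probability that a given path of weight $w$ is optimal is nearly the probability that the distance exceeds $w$. This turns a first moment into an equation for the limit law (Proposition 5).

We use no result from [1, 2], and we do not need the upper bound in (C2).

Several ideas are borrowed. The potential $\Phi$, the idea of pausing each exploration once $\Phi$ is large, and the final truncation come from [1, 2]. The division into ends and middle is as in [5, 6]. Lemma 1 uses Stone's smoothing method [8]. Lemma 2 is in the spirit of the Burton–Keane trifurcation count [9], and item 4 is in the spirit of the Boppana–Spencer proof of Janson's inequality [10].

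## 2. Preliminaries

We drop the index $n$ and take $n$ large. Note that $L\to\infty$ and $s^3/n=e^{-L}$. Positive constants $c,C$ do not depend on $n$. We write $\mathcal N$ for the standard normal distribution function, and "whp" for "with probability tending to 1".

Until the last step of Section 5, we assume (C1) and the global growth condition
$$
f(x)\,x^{-\varepsilon s}\ \text{ is nondecreasing on }[1-\delta,\infty).\tag{G}
$$

Let $\mu$ be the image of Lebesgue measure under $f$, and let $m(y)=\mu(0,y]=f^{-1}(y)$. Then $\mu$ has no atoms and $\mathbb P(Y_e>y)=e^{-m(y)/n}$. For $f(1)\le y\le y'$, (G) gives
$$
m(y')\le m(y)\,(y'/y)^{1/(\varepsilon s)}.\tag{1}
$$
In particular $m(y)\le y/f(1)$, and Bernoulli's inequality gives
$$
\mu(y,y']\le\frac{m(y)}{\varepsilon s}\cdot\frac{y'-y}{y}\le\frac{y'-y}{\varepsilon sf(1)}.\tag{2}
$$

### Normalisation

Suppose that $f(1)$ has a positive finite limit. If $\psi$ is piecewise continuous and $|\psi(y)|\le Cye^{-cy}$, then
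$$
s\int\psi\,d\mu=\int_0^\infty\psi\big(f(x^{1/s})\big)\,x^{1/s}\,\frac{dx}{x}\ \longrightarrow\ \int_0^\infty\psi(y)\,\frac{dy}{y}.\tag{3}
$$
Indeed, the range $x<(1-\delta)^s$ contributes at most $Csf(1-\delta)\le Cs(1-\delta)^{\varepsilon s}\to0$. Outside this range, (G) bounds the integrand by $Cx^{\varepsilon-1}$ for $x\le1$ and by $Ce^{-cx^\varepsilon}$ for $x\ge1$. So (C1) and dominated convergence apply.

The theorem is invariant under multiplying $f$ by a constant. First scale so that $f(1)=1$, and take $\psi(y)=e^{-\lambda y}-\mathbf 1_{y\le1}$. This gives
$$
s\Big(\int e^{-\lambda y}\mu(dy)-1\Big)\to-\gamma-\log\lambda\qquad(\lambda>0).
$$
By monotonicity, the unique root $\lambda_n$ of $\int e^{-\lambda y}\mu(dy)=1$ satisfies $\lambda_nf(1)\to e^{-\gamma}$.

**From now on we scale so that $\lambda_n=1$.** Thus $f(1)\to e^{-\gamma}<1$, and (1) and (2) hold for $y\ge1$.

Let $(S_k)_{k\ge0}$ be a random walk from 0 whose step $D$ has law $e^{-y}\mu(dy)$. Put $\phi=1/\mathbb ED$. By (3),
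$$
\phi\sim s,\qquad \operatorname{Var}D\sim1/s,\qquad \mathbb ED^3=O(1/s).\tag{4}
$$
The measure $U=\sum_{k\ge0}\mu^{*k}$ satisfies
$$
\int e^{-2t}\,U(dt)\le Cs,\qquad U[0,t]=\sum_k\mathbb E[e^{S_k};S_k\le t]\le Cse^t\quad(t\in\mathbb R).\tag{5}
$$
The first integral equals $\sum_k\mathbb Ee^{-S_k}=1/\mathbb E(1-e^{-D})$, which is $O(s)$ by (3). Hence the walk makes $O(s)$ expected visits to $[0,1]$. By the strong Markov property the same holds for every unit interval, and this gives the second bound.

### A renewal lemma

Write $z_k=(k-\phi L)/(s\sqrt L)$.

**Lemma 1.** *Let $S_k'=S_k-L+\xi$, where $\xi=o_{\mathbb P}(\sqrt L)$ is independent of the walk. Fix $x\in\mathbb R$ and put $g(y)=e^y\mathbf 1_{y\le x}$. For every $z\in(-\infty,\infty]$,*
$$
\frac1s\sum_{k:\,z_k\le z}\mathbb Eg(S_k')\to e^x\mathcal N(z).
$$

*Proof.* Let $k=k_n$ satisfy $z_k\to\zeta\in\mathbb R$, so that $k\sim sL$. By (4) and Lyapunov's theorem, $S'_k/\sqrt L$ converges in law to a normal variable of mean $\zeta$ and variance 1. We first prove the local version
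$$
\sqrt L\,\mathbb Eg(S_k')\to e^x\mathcal N'(\zeta).\tag{6}
$$

Fix $\rho\in(0,1/2]$. Take an independent variable $\eta$ with $\mathbb P(|\eta|>\rho)\le\rho$ whose characteristic function vanishes outside some interval $[-\Theta,\Theta]$. A scaled Fejér density will do. If $D'$ is an independent copy of $D$, then for $|t|\le\Theta$,
$$
1-|\mathbb Ee^{itD}|^2=\mathbb E\big[1-\cos t(D-D')\big]\ge c_\Theta t^2/s.
$$
This holds because $\mathbb P(D'\le1/\Theta)\to1$ and, by (3), $\mathbb P(2/\Theta\le D\le3/\Theta)\ge c_\Theta/s$.

The characteristic function of $(S_k'+\eta)/\sqrt L$ is therefore dominated by $e^{-c_\Theta t^2}$. By Fourier inversion, $\sqrt L$ times the density of $S'_k+\eta$ is uniformly bounded and converges pointwise to $\mathcal N'(\zeta)$. So (6) holds with $S'_k+\eta\pm\rho$ in place of $S'_k$.

To remove $\eta$, note that $e^{-2\rho}g(y+u+\rho)\le g(y)\le e^{2\rho}g(y+u-\rho)$ for $|u|\le\rho$. Hence
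$$
\begin{aligned}
(1-\rho)\,\mathbb Eg(S'_k+t)&\le e^{2\rho}\,\mathbb Eg(S'_k+t+\eta-\rho),\\
\mathbb Eg(S'_k+\eta+\rho)&\le e^{2\rho}\,\mathbb Eg(S'_k)+\rho\sup_t\mathbb Eg(S'_k+t).
\end{aligned}
$$
The first line with $\rho=1/2$ bounds the supremum by $C/\sqrt L$. Letting $n\to\infty$ and then $\rho\to0$ in both lines proves (6).

Since (6) holds along every such sequence $k_n$, it is uniform for bounded $z_k$. The $z_k$ have spacing $1/(s\sqrt L)$, so the part of our sum with $|z_k|\le r$ is a convergent Riemann sum.

It remains to bound the part with $|z_k|>r$. By (5), the terms with $S'_k<-r$ contribute at most $Ce^{-r}$. Let $\tau$ be the first $k$ with $|z_k|>r$ and $S'_k\in[-r,x]$. By (5) and the strong Markov property, the other terms contribute at most $Ce^x\mathbb P(\tau<\infty)$.

Let $k_-$ and $k_+$ be the least and greatest $k$ with $|z_k|\le r$. The walk is increasing, so
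$$
\mathbb P(\tau<\infty)\le\mathbb P(S'_{k_-}\ge-r)+\mathbb P(S'_{k_+}\le x)\to2\mathcal N(-r).
$$
Now let $r\to\infty$. ∎

## 3. The seeds

Consider the Poisson-weighted infinite tree. Independently for each vertex, the edges to its children carry the ordered points $X$ of a unit Poisson process on $(0,\infty)$. Give these edges the weights $f(X)$.

Let $|v|$ be the depth of $v$. Its *birth time* $b_v$ is its weighted distance from the root. Let $N_t=\#\{v:b_v\le t\}$, so that $\mathbb EN_t=U[0,t]<\infty$. The *subtree* of $v$ consists of $v$ and its descendants.

### Depth and volume

**Lemma 2.** *Give each vertex $v$ an independent Poisson process of alarms, ringing at rate $q(t-b_v)$ at times $t\ge b_v$. Here $q\ge0$ is locally integrable and $\int_0^\infty q=\infty$. Let the first ring occur at time $T$ and at vertex $v^*$. Then*
$$
\mathbb E|v^*|\le\sqrt{8\,\mathbb EN_T}.
$$

*Proof.* Let $b_v+\tau_v$ be the time of the first ring inside the subtree of $v$, and $b_v+\sigma_v$ the time of the first ring outside it. For the root, $\sigma_v=\infty$. The variables $\tau_v$ and $\sigma_v$ are independent, and $\tau_v$ has the distribution function $F$ of $T$.

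The vertex $v$ lies on the path from the root to $v^*$ exactly when $\tau_v<\sigma_v$. Hence
$$
\mathbb E|v^*|+1=\int_0^\infty G(a)\,dF(a),\qquad\text{where } G(a)=\sum_v\mathbb P(\sigma_v>a).
$$
Since $\sigma_v>0$ implies $b_v\le T$, we have $G(a)\le\mathbb EN_T$.

For a second bound, fix $a>0$. Let $\nu_v$ be the number of rings of $v$ itself by time $b_v+a$, plus the number of children of $v$ whose subtree has rung by then. This variable is independent of $\sigma_v$. It is Poisson with mean $\int_0^aq+\int F(a-y)\mu(dy)$, which is continuous in $a$. Since $\mathbb P(\nu_v\ge1)=F(a)$, the function $F$ is continuous, and
$$
\mathbb P(\nu_v\ge2)=F(a)+(1-F(a))\log(1-F(a))\ge F(a)^2/2.
$$

Call $v$ a *fork* if $\sigma_v>a$ and $\nu_v\ge2$. **There is at most one fork.** Suppose that $u\ne v$ are forks with $b_u\le b_v$. The subtree of $v$ does not contain $u$, and it meets the subtree of at most one child of $u$. Since $\nu_u\ge2$, there is a ring outside the subtree of $v$ by time $b_u+a\le b_v+a$. This contradicts $\sigma_v>a$.

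Taking the expected number of forks gives $G(a)F(a)^2/2\le1$. Therefore
$$
\mathbb E|v^*|\le\int_0^1\min\{\mathbb EN_T,\,2/u^2\}\,du\le\sqrt{8\,\mathbb EN_T}.\qquad∎
$$

### The stopping rule

Define
$$
h(a)=\int_{(a,\infty)}e^{-(y-a)}\mu(dy),\qquad \Phi_t=\sum_{b_v\le t}h(t-b_v),\qquad I_t=\int_0^t\Phi_u\,du.
$$
By (2) and $m(f(1))=1$, we have $0<h\le2$. Fubini's theorem gives
$$
\int_0^ah=\int\big(e^{(a\wedge y)-y}-e^{-y}\big)\,\mu(dy)=m(a)+h(a)-1.\tag{7}
$$
We also have
$$
\mu(a,a+1]\le e\,h(a),\qquad \mu(1,a]\le2\int_0^ah,\qquad \int_0^1h\ge c/s.\tag{8}
$$
The first bound is immediate. The other two follow by restricting the middle integral in (7) to $y\le a$, using (3) for the last.

Put $A=\min\{s,\sqrt L\}$, so that $A\to\infty$. Let $\mathcal E$ be an independent exponential variable of mean 1, and define $T$ by
$$
I_T=As\,\mathcal E.
$$
This time is finite by (7). The *seed* is the tree of vertices born by time $T$, together with their birth times and $T$ itself. Its *mean depth* is
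$$
\bar H=\frac1{\Phi_T}\sum_{b_v\le T}|v|\,h(T-b_v).
$$

**Lemma 3.** *The seed has the following properties.*

* (a) $\mathbb EN_T\le CAs^2$.
* (b) $\Phi_T/(As)-\mathcal E\to0$ *in probability.*
* (c) $\mathbb E\bar H\le C\sqrt A\,s$.
* (d) $m(T)\xrightarrow{d}M_1$.

*Proof.* The number of births $N_t-1$ has the continuous compensator $\sum_{b_v\le t}m(t-b_v)$. Let $\Delta_t$ be the compensated process. It is a martingale, also when $\mathcal E$ is included in the initial $\sigma$-field. For bounded stopping times $\tau$, we have $\mathbb E\Delta_\tau^2=\mathbb EN_\tau-1$. Summing (7) over the vertices born by time $t$ gives
$$
\Phi_t=1+I_t+\Delta_t.\tag{9}
$$

(a) Let $\tau=T\wedge t$. By (9) and optional stopping, $y(u)=1+\mathbb EI_{\tau+u}$ satisfies $y'(u)=\mathbb E\Phi_{\tau+u}=y(u)$. Hence $\mathbb EI_{\tau+1}\le e(1+As)$. On the other hand, $I_{\tau+1}\ge N_\tau\int_0^1h\ge cN_\tau/s$. Let $t\to\infty$.

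(b) By Fatou's lemma and (a), $\mathbb E\Delta_T^2\le CAs^2=o(A^2s^2)$. Apply (9).

(c) Use the alarm rate $q=h/(As)$. Given the tree, the total rate of rings at time $t$ is $\Phi_t/(As)$, so we may take $T$ to be the time of the first ring. Given the tree and $T$, that ring is at $v$ with probability $h(T-b_v)/\Phi_T$. Thus $\mathbb E\bar H=\mathbb E|v^*|$, and Lemma 2 and (a) apply.

(d) Let $\mathcal C_x$ be the cluster of the root formed by the edges with $X\le x$. It is a Poisson$(x)$ Galton–Watson tree and does not depend on $n$.

Every vertex born by time $f(x)$ lies in $\mathcal C_x$, so (7) gives $I_{f(x)}\le(x+1)|\mathcal C_x|$. Since $As\to\infty$, it follows that $\limsup\mathbb P(T\le f(x))\le\theta(x)$.

Conversely, let $1<x'<x$. If $\mathcal C_{x'}$ is infinite, following an infinite path in it gives
$$
N_{f(x)}\ge f(x)/f(x')\ge(x/x')^{\varepsilon s}.
$$
Since $\mathbb EN_T\le Cs^3$, Markov's inequality yields $\liminf\mathbb P(T\le f(x))\ge\theta(x')$. The function $\theta$ is continuous and vanishes on $[0,1]$, so (d) follows. ∎

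### Seeds in the complete graph

Explore $K_n$ from vertex 1 in order of distance, recording the shortest-path tree. Treat distances as birth times and apply the same stopping rule. This gives a seed with vertex set $B_1$ and stopping time $T_1$.

If $2\notin B_1$, do the same from vertex 2 in $K_n-B_1$, with a fresh exponential variable. This gives $B_2$ and $T_2$.

**Lemma 4.** *Whp $2\notin B_1$. Ignoring vertex labels, the two seeds can be coupled to agree whp with two independent copies of the seed in the tree.*

*Proof.* Let $J=\lceil A^2s^2\rceil$ and $n-J\le n'\le n$. Compare the first $J$ steps of the explorations of the tree and of $K_{n'}$, numbering the vertices in order of discovery.

Suppose that $j$ vertices have been found. In the tree, the next pair (birth time, parent) is the first point, after the current time, of a Poisson process with intensity $\sum_{i\le j}\mu(dt-b_i)\otimes\delta_i$. In $K_{n'}$, each known vertex has $n'-j$ edges to unknown vertices, each with hazard measure $\mu/n$. So the same description holds with the intensity multiplied by $p=(n'-j)/n\ge1-2J/n$.

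The likelihood ratio for this step is $pe^{(1-p)E}$, where $E$ is the integrated tree intensity up to the first point. Under the tree law, $E$ is exponential of mean 1. The relative entropy of the tree step with respect to the graph step is therefore
$$
-\log p-(1-p)\le(1-p)^2.
$$
By the chain rule, the relative entropy of $J$ steps is at most $4J^3/n^2=O(L^3e^{-2L})\to0$. By Pinsker's inequality, the total variation distance tends to 0.

By Lemma 3(a), whp $N_T\le J$, and then these steps and $\mathcal E$ determine the seed. Taking $n'=n$ couples the first seed. It also shows $|B_1|=o_{\mathbb P}(n)$, so $2\notin B_1$ whp by symmetry. The first exploration reveals nothing about the edges of $K_n-B_1$, so we can then take $n'=n-|B_1|$. ∎

## 4. Joining the seeds

From now on $N_j,\Phi_j,I_j,\bar H_j$ denote the values for seed $j$ at its stopping time. Call the pair of seeds *$\kappa$-good* if, for $j=1,2$,
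$$
As/\kappa\le\Phi_j\le\kappa As,\quad I_j\le\kappa As,\quad N_j\le\kappa As^2,\quad \bar H_j\le\kappa\sqrt A\,s,\quad m(T_j)\le\kappa.
$$
Lemmas 3 and 4 give
$$
\lim_{\kappa\to\infty}\liminf_{n\to\infty}\mathbb P(\text{the seeds are $\kappa$-good})=1.\tag{10}
$$
Put $\ell=\log\big(n/(s\Phi_1\Phi_2)\big)$. For good seeds, $\ell=L-2\log A+O(1)=L+o(\sqrt L)$.

**Proposition 5.** *Fix $\kappa$, and for each $n$ condition on an arbitrary $\kappa$-good pair of seeds. Then, for all $x,z\in\mathbb R$,*
$$
\mathbb P\Big(W-T_1-T_2\le\ell+x,\ \frac{H-\phi L}{s\sqrt L}\le z\Big)\to\big(1-e^{-e^x}\big)\,\mathcal N(z).
$$

*Proof.* All probabilities in this proof are conditional on the seeds. Constants may depend on $\kappa$ and $x$.

**Step 1: contracting the seeds.** Let $V=[n]\setminus(B_1\cup B_2)$. For $u\in B_j$, let $a_u=T_j-b_u$ be its age.

Given the first exponential variable and the weights inside a set $B\ni1$, we can run the stopping rule inside $B$ alone. Then $B_1=B$ exactly when this run discovers all of $B$ and $Y_{uv}>a_u$ for every $u\in B$, $v\notin B$. The same applies to the second seed in $K_n-B_1$.

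Consequently, the weights of the edges not inside a seed are conditionally independent. Those inside $V$ keep their original law. An edge $uv$ with $u\in B_1$, $v\notin B_1$, or with $u\in B_2$, $v\in V$, is conditioned only on $Y_{uv}>a_u$.

Replace $B_j$ by a single vertex $o_j$, joined to each $v\in V$ by an edge of weight $\min_{u\in B_j}(Y_{uv}-a_u)$. Put no edge between $o_1$ and $o_2$. All weights in this contracted graph are independent. Those at $o_j$ have tail $e^{-\mu_j(0,y]/n}$, where
$$
\mu_j(0,y]=\sum_{u\in B_j}\mu(a_u,a_u+y],\qquad\text{so that}\quad\int e^{-y}\mu_j(dy)=\Phi_j.
$$
In particular, the law of each weight is bounded above, as a measure, by $\mu/n$ or $\mu_j/n$. By (5),
$$
(\mu_j*U)[0,t]\le Cs\,\Phi_je^t.\tag{11}
$$

For a path $\pi=(o_1,v_0,\dots,v_k,o_2)$, write $w(\pi)$ for its weight and $k(\pi)=k$. Let $W'$ and $k'$ be these values for the lightest such path.

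**Step 2: the expected number of paths.** Let $\Lambda_z(x)$ be the expected number of paths $\pi$ with $w(\pi)\le\ell+x$ and $z_{k(\pi)}\le z$. We claim that
$$
\Lambda_z(x)\to e^x\mathcal N(z)\qquad(x\in\mathbb R,\ -\infty<z\le\infty).\tag{12}
$$

Let $\xi_1,\xi_2$ be independent of each other and of the walk, with laws $e^{-y}\mu_j(dy)/\Phi_j$. We have $\mu_j(0,1]\le e\Phi_j$. By (2), $\mu_j$ has density at most $CN_j/s\le C\Phi_j$ on $[1,\infty)$. Hence $\mathbb E\xi_j\le C$ and $\mu_j(0,2L]\le CAsL$.

There are at most $n^{k+1}$ paths with a given $k$. By Lemma 1,
$$
\Lambda_z(x)\le\frac1n\sum_{z_k\le z}(\mu_1*\mu^{*k}*\mu_2)[0,\ell+x]=\frac1s\sum_{z_k\le z}\mathbb Eg(S_k+\xi_1+\xi_2-\ell)\to e^x\mathcal N(z).
$$

For the matching lower bound it suffices, by monotonicity, to treat finite $z$. Then $k\le2sL$, and the edge weights $y_0,\dots,y_{k+1}$ sum to at most $2L$. The ratio of the exact integrand to the one used in the upper bound is
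$$
\prod_{i=0}^k\frac{|V|-i}{n}\cdot\exp\Big(-\frac1n\Big[\mu_1(0,y_0]+\sum_{i=1}^km(y_i)+\mu_2(0,y_{k+1}]\Big]\Big).
$$
We have $n-|V|\le CAs^2$, and $m(y)\le1+y$ by (2). So this ratio is uniformly $1-O(s^3L^2/n)=1-O(L^2e^{-L})$. This proves (12).

**Step 3: the probability that a path is optimal.** Let $Q(x)=\mathbb P(W'\ge\ell+x)$. Fix a path $\pi$ and prescribe weights on its edges, with total $w\le\ell+x$. For $v\in\pi$, let $t(v)$ be the prescribed distance from $o_1$ to $v$ along $\pi$. Put
$$
\alpha=\frac1{\Phi_1}\sum_{i=0}^ke^{-t(v_i)},\qquad \beta=\frac1{\Phi_2}\sum_{i=0}^ke^{-(w-t(v_i))}.
$$
We claim that
$$
\big|\,\mathbb P(\pi\text{ is optimal}\mid\text{its weights})-Q(w-\ell)\,\big|\le C(\alpha+\beta).\tag{13}
$$

Sample all the weights $\omega$ of the contracted graph. Obtain $\omega^\pi$ by overwriting those on $\pi$ with the prescribed ones. A *shortcut* is a path from $u$ to $v$, with interior in $V$ and $\omega$-weight less than $t(v)-t(u)$, where $u,v\in\pi$ and $(u,v)\ne(o_1,o_2)$.

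If there is no shortcut, then $\pi$ is optimal in $\omega^\pi$ exactly when $W'(\omega)\ge w$. We check both directions.

* Suppose that a path from $o_1$ to $o_2$ has $\omega$-weight less than $w$. It avoids every $v_i$, since otherwise its part before or after $v_i$ would be a shortcut. So it shares no edge with $\pi$, and it beats $\pi$ in $\omega^\pi$.
* Suppose that a path beats $\pi$ in $\omega^\pi$. Cut it at its visits to $\pi$. The increments of $t$ over the pieces sum to $w$, so some piece, from $u$ to $v$, weighs less than $t(v)-t(u)$. This piece is not an edge of $\pi$, so it has the same weight in $\omega$. Since it is not a shortcut, $(u,v)=(o_1,o_2)$. Thus $W'(\omega)<w$.

The left side of (13) is therefore at most the probability that a shortcut exists. By (5) and (11), the expected number of shortcuts is at most
$$
\frac{Cs}{n}\Big(\sum_{i<j}e^{t(v_j)-t(v_i)}+\Phi_1\sum_je^{t(v_j)}+\Phi_2\sum_ie^{w-t(v_i)}\Big)\le Ce^{w-\ell}(\alpha\beta+\beta+\alpha).
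$$
This proves (13) when $\alpha\le1$. When $\alpha>1$, (13) is trivial.

**Step 4: the limit law in the contracted graph.** To sum the error in (13), split each path at the vertex $v_i$ appearing in $\alpha$. By (11) and (5),
$$
\begin{aligned}
\mathbb E\sum_\pi\alpha(\pi)\mathbf 1_{w(\pi)\le\ell+x}
&\le\frac1{n\Phi_1}\int e^{-t}\,(U*\mu_2)[0,\ell+x-t]\ (\mu_1*U)(dt)\\
&\le\frac{Cs\,\Phi_2e^{\ell}}{n\Phi_1}\int e^{-2t}\,(\mu_1*U)(dt)\\
&\le\frac{Cs^2\Phi_2e^\ell}{n}=\frac{Cs}{\Phi_1}\le\frac CA\to0.
\end{aligned}
$$
The same holds for $\beta$. Integrating (13) over the weights and summing over the paths gives
$$
\mathbb P(W'\le\ell+x,\ z_{k'}\le z)=\int_{-\infty}^xQ\,d\Lambda_z+o(1)=\mathcal N(z)\int_{-\infty}^xQ(y)e^y\,dy+o(1).\tag{14}
$$
The second equality follows by integration by parts. Indeed, $Q$ is monotone with values in $[0,1]$, and by monotonicity the convergence (12) is uniform on $(-\infty,x]$.

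Take $z=\infty$ in (14). Every subsequential pointwise limit $Q_\infty$ of the monotone functions $Q$ satisfies
$$
1-Q_\infty(x)=\int_{-\infty}^xQ_\infty(y)e^y\,dy,
$$
and hence equals $e^{-e^x}$. By Helly's selection theorem, $Q(x)\to e^{-e^x}$. Now (14) gives
$$
\mathbb P(W'\le\ell+x,\ z_{k'}\le z)\to(1-e^{-e^x})\,\mathcal N(z).\tag{15}
$$

**Step 5: back to $K_n$.** On the optimal path from 1 to 2, let $u$ be the last vertex in $B_1$, and let $v$ be the first later vertex in $B_2$. The part before $u$ is the tree path in the first seed. The part after $v$ avoids $B_1$, so it is the tree path in the second seed. The part in between is a single edge or passes through $V$. Therefore
$$
W=T_1+T_2+\min\{W',W''\},\qquad W''=\min_{u\in B_1,\,v\in B_2}(Y_{uv}-a_u-a_v).
$$

We first rule out the single edge. By Step 1,
$$
\mathbb P(W''\le2L)\le\frac1n\sum_{u\in B_1,\,v\in B_2}\mu(a_u,\,a_u+a_v+2L].
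$$
With $d=\max\{a_u+1,a_v\}$, this interval is covered by $(a_u,a_u+1]$, $(1,a_v]$ and $(d,2d+2L]$. The first two are controlled by (8). For the third, (8) gives $m(d)\le\kappa+2e$, so (2) gives $\mu(d,2d+2L]\le CL/s$. Summing,
$$
\mathbb P(W''\le2L)\le\frac1n\Big(eN_2\Phi_1+2N_1I_2+\frac{CLN_1N_2}{s}\Big)=O(L^2e^{-L})\to0.
$$
By (15), $W'<2L$ whp. So whp
$$
W=T_1+T_2+W',\qquad H=k'+2+|u_1|+|u_2|,
$$
where $u_j\in B_j$ is the vertex that realises the edge at $o_j$ on the optimal contracted path.

Finally, a union bound over the paths leaving from a given $u\in B_1$, together with (11), gives
$$
\mathbb P(u_1=u,\ W'\le\ell+x)\le\frac1n\int_{y>0}(U*\mu_2)[0,\ell+x-y]\ \mu(a_u+dy)\le\frac{C\,h(a_u)}{\Phi_1}.
$$
Hence $\mathbb E\big[|u_1|;W'\le\ell+x\big]\le C\bar H_1=o(s\sqrt L)$, and likewise for $u_2$. Since $W'-\ell$ is tight, $|u_1|+|u_2|=o_{\mathbb P}(s\sqrt L)$. The proposition follows from (15). ∎

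## 5. Proof of the theorem

### Under (C1) and (G)

Proposition 5 holds along every sequence of $\kappa$-good seeds, so it holds uniformly over them. By (10), the normalised hopcount is asymptotically standard normal and asymptotically independent of the seeds. Moreover,
$$
W-L=T_1+T_2-2\log A+O_{\mathbb P}(1).
$$

Let $T_*=T_1\vee T_2$. By Lemmas 3(d) and 4, $m(T_*)$ converges in law to $M_1\vee M_2$, which exceeds 1 almost surely. For each $\eta>0$, (G) gives $f(1+\eta)\ge f(1)(1+\eta)^{\varepsilon s}$. Hence $T_*/\log s\to\infty$ in probability. Since $A\le s$, whp
$$
1\le T_*/2\le W-L\le3T_*.
$$
By (1), $m(W-L)/m(T_*)\to1$ in probability. Since $m=f^{-1}$ and $\lambda_n=1$, this proves the joint convergence.

### Under (C1)–(C3)

Return to the unscaled $f$. Fix an integer $R\ge4$ and put $y_R=\max\{f(R),\,4f(1)\log n\}$. By (C3) and the lower bound in (C2), there is $\varepsilon=\varepsilon(R)>0$ such that $f(x)x^{-\varepsilon s}$ is nondecreasing on the interval $\{x\ge1-\delta:f(x)\le y_R\}$. Define $\tilde f=f$ on $(0,1-\delta)$, and
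$$
\tilde f(x)=x^{\varepsilon s}\sup_{1-\delta\le u\le x}f(u)\,u^{-\varepsilon s}\qquad(x\ge1-\delta).
$$
Then $\tilde f\ge f$, with equality wherever $f\le y_R$. Also, $\tilde f$ is strictly increasing and satisfies (C1) and (G). So the conclusion of the theorem holds for the weight $\tilde W$ and hopcount $\tilde H$ defined by the weights $\tilde f(X_e)$, with some constants $\lambda_{n,R}$ and $\phi_{n,R}$.

If $\tilde W\le y_R$, then $W\le y_R$, and both optimal paths use only edges on which the two weights agree. In that case $(W,H)=(\tilde W,\tilde H)$. Furthermore, $f^{-1}=\tilde f^{-1}$ on $(-\infty,y_R]$.

For large $n$, we have $f(R-1)\le y_R/2$. We also have $L/\lambda_{n,R}\le y_R/2$, because $e^\gamma<2$. Thus
$$
\liminf_n\mathbb P(\tilde W\le y_R)\ge\lim_n\mathbb P\big(\tilde f^{-1}(\tilde W-L/\lambda_{n,R})<R-1\big)=\theta(R-1)^2.
$$

Form the pair in the theorem from the original $f,W,H$ and the constants $\lambda_{n,R},\phi_{n,R}$. Let $d_{n,R}$ be the Prokhorov distance between its law and that of $(M_1\vee M_2,Z)$. We have shown that
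$$
\limsup_n\Big(d_{n,R}+|\lambda_{n,R}f_n(1)-e^{-\gamma}|+|\phi_{n,R}/s_n-1|\Big)\le1-\theta(R-1)^2.
$$
The right side tends to 0 as $R\to\infty$. Choose $R_n\to\infty$ slowly enough that the expression in parentheses tends to 0 along $R=R_n$. Then $\lambda_n=\lambda_{n,R_n}$ and $\phi_n=\phi_{n,R_n}$ have all the required properties. ∎

**Remark.** When (G) holds, no truncation is needed and our constants are exactly those identified in [2]. For $Y_e\overset d=E^{s_n}$, the step $D$ has the Gamma$(1/s_n,1)$ law, $\lambda_n=n^{s_n}\Gamma(1+1/s_n)^{s_n}$ and $\phi_n=s_n$.

## References

1. M. Eckhoff, J. Goodman, R. van der Hofstad, F. R. Nardi, *Long paths in first passage percolation on the complete graph I. Local PWIT dynamics*, Electron. J. Probab. 25 (2020); arXiv:1512.06152.
2. M. Eckhoff, J. Goodman, R. van der Hofstad, F. R. Nardi, *Long paths in first passage percolation on the complete graph II. Global branching dynamics*, J. Stat. Phys. 181 (2020); arXiv:1512.06145. Numbering refers to the December 2015 version.
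3. S. Bhamidi, R. van der Hofstad, *Weak disorder asymptotics in the stochastic mean-field model of distance*, Ann. Appl. Probab. 22 (2012); arXiv:1002.4362.
4. F. Daly, M. Schulte, S. Shneer, *First passage percolation on Erdős–Rényi graphs with general weights*, arXiv:2308.12149.
5. N. Kistler, A. Schertzer, M. A. Schmidt, *Oriented first passage percolation in the mean field limit, 2. The extremal process*, Ann. Appl. Probab. 30 (2020), 788–811.
6. H. Ma, P. Maillard, *Minimum-weight path in a sparse Erdős–Rényi graph with signed weights*, arXiv:2511.22454.
7. P. S. Dey, D. Kim, *Mean-field fluctuations for first-passage percolation with symmetric kernels*, arXiv:2611.17234.
8. C. Stone, *A local limit theorem for nonlattice multi-dimensional distribution functions*, Ann. Math. Statist. 36 (1965).
9. R. M. Burton, M. Keane, *Density and uniqueness in percolation*, Comm. Math. Phys. 121 (1989).
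10. R. Boppana, J. Spencer, *A useful elementary correlation inequality*, J. Combin. Theory Ser. A 50 (1989).
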